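\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\fa}{{\bf a}}
\newcommand{\fb}{{\bf b}}
\newcommand{\fm}{{\bf m}}
\newcommand{\cO}{{\cal O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supht}{\operatorname{supht}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\qed}{\hfill$\Box$\par\bigskip}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1} }

\begin{document}

\begin{center}
AFFINENESS OF OPEN SUBSETS IS UNIFORM SUPERHEIGHT ONE
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $U=D(\fa)$ be an open subset of an affine scheme $X$ of finite type over a field. Superheight one, that is, the affineness of all closed surfaces in $U$, is known to be too weak to make $U$ affine. We show that only uniformity is missing. Mumford's intersection theory attaches to each surface $S\subseteq X$ a rational number $\epsilon(S)\in[0,1]$, and superheight one means that all these numbers are positive. We prove that $U$ is affine if and only if they are bounded away from zero. Nothing is assumed about the characteristic, the singularities or the ring of global sections. As consequences we characterize affineness by plurisubharmonic functions of logarithmic growth on surfaces, and by nef divisors on subvarieties of dimension at most two.
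\end{abstract}

\section{Introduction}

Let $A$ be an algebra of finite type over a field $k$ and let $\fa=(f_1,\ldots,f_s)$ be an ideal. Put $X=\Spec A$, $Y=V(\fa)$ and $U=X-Y$. The open set $U$ is affine exactly when the equation
\begin{equation}\label{unit}
f_1q_1+\cdots+f_sq_s=1
\end{equation}
has a solution in $\Gamma(U,\cO_X)$. The aim of this paper is to show that this can be decided on the surfaces in $X$.

If a normal affine surface maps to $X$ and the preimage of $Y$ has an isolated point, then $U$ is not affine. The absence of such surfaces is the condition $\supht\fa\leq1$, in the terminology of Hochster \cite{hochster}. Its strength was investigated by Brenner \cite{brenner}. It holds if and only if all closed surfaces in $U$ are affine (\cite{brenner}, 5.1). It implies affineness when $\Gamma(U,\cO_X)$ is finitely generated (\cite{brenner}, 3.2, extending Neeman \cite{neeman}), but not in general (\cite{brenner}, section 6). The one criterion there which holds without restriction (\cite{brenner}, 3.1) admits Krull domains as test rings. Its proof tests with the ring of global sections itself, and so it says nothing about the subvarieties of a non-affine $U$.

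On a surface, however, the height condition can hold by a large or by a small margin.

\head{Example 1.1.}
Let $A=k[x,y]$ and $\fa=x\cdot(x,y)^n$, so that $Y$ is a line with an embedded point. On the blow-up of the origin, with exceptional curve $Z$ and strict transform $\ell$ of the line, $\fa$ defines the divisor $\ell+(n+1)Z$. The line alone pulls back to $\ell+Z$. So it accounts only for the fraction $1/(n+1)$ of the vanishing along $Z$. For an isolated point this fraction would be zero.

\bigskip
The same fraction $\epsilon(S)$ can be defined for every closed irreducible surface $S\subseteq X$ not contained in $Y$. One has $\supht\fa\leq 1$ if and only if $\epsilon(S)>0$ for all $S$. Our main result, theorem \ref{main}, is
$$U\mbox{ is affine}\quad\Longleftrightarrow\quad\inf_S\,\epsilon(S)>0\,.$$
Thus every failure of affineness is witnessed by surfaces on which $Y$ comes arbitrarily close to having an isolated point. In particular, (\ref{unit}) is solvable on $U$ as soon as it is solvable on every surface with poles of bounded order. The criterion is related to superheight one as Seshadri's ampleness criterion is related to positivity on all curves.

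The closest earlier results known to us, besides those above, come from the theory of solid closure. Hochster \cite{solid} characterized solid algebras over two-dimensional rings by maps to big Cohen--Macaulay algebras, which are again not noetherian. Brenner and St\"abler \cite{bs} described solid closure in two-dimensional graded rings by approximate solutions. This concerns torsors under vector bundles on a projective curve, where slopes are available. In spirit our theorem is close to the duality theorem of Boucksom, Demailly, P\u aun and Peternell \cite{bdpp} and to Poletsky's description of polynomial hulls by discs \cite{poletsky}. From \cite{bdpp} we borrow the use of Siu's inequality, and from \cite{bfj,bfj2} the variational use of the volume.

In section 2 we define $\epsilon(S)$ and translate a lower bound for it into an inclusion of ideals. In section 3 we state the theorem and show that a counterexample of minimal dimension carries a valuation of linear growth which is non-negative on all global sections. In section 4 we construct two nef divisors by maximizing volumes. In section 5 we compare them on complete intersection surfaces and obtain a contradiction. Section 6 contains the consequences for plurisubharmonic functions and for projective varieties, and examples.

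\section{The superheight constant of a surface}

A surface is an integral two-dimensional scheme of finite type over a field. A resolution of $S$ is a projective birational morphism $\tilde S\to S$ with $\tilde S$ regular. Resolutions exist, and the intersection matrix of the contracted curves is negative definite (\cite{lipman2}, \cite{lipman}, \cite{mumford}). We use the following standard consequence under the name {\it negativity}: a ${\bf Q}$-divisor $D$ on $\tilde S$ is effective if its coefficients along the non-contracted curves are non-negative and $D\cdot Z\leq0$ for all contracted curves $Z$. The coefficient of $D$ along $Z$ is written $D(Z)$.

We write $\overline\fb$ for the integral closure of an ideal. If $R$ is a noetherian normal domain, the divisorial hull $\fb^{**}$ consists of the elements $g$ with ${\rm ht}\,(\fb:g)\geq2$. Here, unlike in \cite{brenner}, the unit ideal has infinite height.

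\head{Definition.}
Let $S=\Spec R$ be an affine surface and $\fb\neq0$ an ideal. Choose a resolution with $\fb\cO_{\tilde S}=\cO(-\Delta)$. Let $\Delta^\circ$ be the ${\bf Q}$-divisor which agrees with $\Delta$ along the non-contracted curves and satisfies $\Delta^\circ\cdot Z=0$ for all contracted curves $Z$. We put
$$\epsilon(\fb)=\max\{\epsilon\leq1:\ \Delta^\circ\geq\epsilon\Delta\}\,.$$
For a closed irreducible surface $S\subseteq X$ not contained in $Y$ we call $\epsilon(S)=\epsilon(\fa\cO_S)$ its {\it superheight constant}.

\bigskip
So $\Delta^\circ$ is Mumford's pull-back of the divisorial part of $\fb$ on the normalization. Since $\cO(-\Delta)$ is globally generated, negativity gives $0\leq\Delta^\circ\leq\Delta$. Both divisors are compatible with further blow-ups, so $\epsilon(\fb)$ does not depend on the resolution.

\begin{prop}\label{positive}
We have $\supht\fa\leq1$ if and only if $\epsilon(S)>0$ for all $S$.
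\end{prop}
\pf
Consider a point of the normalization of $S$ lying over $Y$, and its fiber in $\tilde S$, which is connected. If the point is isolated in the preimage of $Y$, then the fiber is a curve along which $\Delta^\circ$ vanishes and $\Delta$ does not. Otherwise the support of $\Delta^\circ$ meets the fiber. A contracted curve with coefficient zero cannot meet this support, so all curves in the fiber have positive coefficient. Hence $\epsilon(S)>0$ means that there is no isolated point. Now apply \cite{brenner}, 3.4 and 5.1, to the components of $X$.
\qed

\begin{lem}\label{surface}
Let $R$, $\fb$, $\Delta$ be as in the definition, with $R$ normal, and let $N\geq1$ be an integer.

\smallskip\noindent
{\rm (1)} Suppose that there is a ${\bf Q}$-divisor $P$ with $\Delta/N\leq P\leq\Delta$ and $P\cdot Z\geq0$ for all contracted curves $Z$. Then $(\fb^N)^{**}\subseteq\overline\fb$.

\smallskip\noindent
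{\rm (2)} Suppose that $(\fb^NR')^{**}\subseteq\overline{\fb R'}$ for all normal domains $R'\supseteq R$ finite over $R$. Then $\epsilon(\fb)\geq1/N$.
\end{lem}
\pf
(1). For $0\neq g\in(\fb^N)^{**}$, negativity applies to $\dv(g)-NP$. So $\dv(g)\geq NP\geq\Delta$, which means $g\in\overline\fb$.

(2). Suppose that $N\Delta^\circ(Z)<\Delta(Z)$ for some $Z$. By negative definiteness there is an effective ${\bf Q}$-divisor $E$, supported on the contracted curves, with $-E$ ample over $S$ (\cite{lipman}, 12.1). Take $E$ so small that $N(\Delta^\circ+E)(Z)<\Delta(Z)$. The divisor $-(\Delta^\circ+E)$ is ample over $S$, so $\cO(-mN(\Delta^\circ+E))$ is globally generated for some $m\geq 1$. This yields $g\in(\fb^{mN})^{**}$ with ${\rm ord}_Z(g)<m\Delta(Z)$. Let $R'$ be the normalization of $R$ in the field generated by an $m$-th root $g'$ of $g$. Then $g'\in(\fb^NR')^{**}$, while an extension of ${\rm ord}_Z$ shows that $g'\notin\overline{\fb R'}$.
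\qed

\begin{prop}\label{uniform}
For an integer $N\geq1$ the following are equivalent.

\smallskip\noindent
{\rm (1)} $\epsilon(S)\geq1/N$ for all closed irreducible surfaces $S\subseteq X$ not contained in $Y$.

\smallskip\noindent
{\rm (2)} $(\fa^NR)^{**}\subseteq\overline{\fa R}$ for all two-dimensional normal domains $R$ which are finite $A$-algebras.

\smallskip\noindent
{\rm (3)} If an $A$-algebra $R$ is a domain of finite type over some extension field of $k$, and $g\in R$ satisfies ${\rm ht}\,(\fa^NR:g)\geq2$, then $g\in\overline{\fa R}$.

\smallskip\noindent
These conditions pass from $(A,\fa)$ to $(A',\fa A')$ for every $A$-algebra $A'$ of finite type over an extension field of $k$.
\end{prop}
\pf
Clearly (3) implies (2) and passes to $A'$, and (2) implies (1) by lemma \ref{surface} (2). Assume (1) and let $R,g$ be as in (3). We may suppose $\fa R\neq0$.

The data descend to a finitely generated extension field of $k$, and the height is preserved by faithful flatness. The descended ring is a localization of a domain of finite type over $k$, in which the height condition holds after inverting one element. So we may assume that $R$ is of finite type over $k$. Put $I=(\fa^NR:g)$. If $\dim R\leq1$, then $I=R$ and we are done.

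Suppose $g\notin\overline{\fa R}$. On the normalized blow-up of $\fa R$, the quotient of $g$ by a local generator of $\fa$ has a pole along some divisor. A curve through a general point of this divisor gives an irreducible curve $C\subseteq\Spec R$, not contained in $V(\fa R)$, such that $g\notin\fa$ on the normalization of $C$. The set $C\cap V(I)$ is finite and $V(I)$ has codimension at least two. By prime avoidance we can therefore cut with $\dim R-2$ functions vanishing on $C$ and obtain an irreducible surface containing $C$ which meets $V(I)$ in a finite set. Let $T=\Spec R'$ be its normalization. Then $g\in(\fa^NR')^{**}$ and $g\notin\overline{\fa R'}$.

Let $S$ be the closure of the image of $T$ in $X$. If $\dim S\leq1$, then $T$ maps to the normalization of $S$, so $\fa R'$ is invertible and $g\in\fa^NR'$. If $\dim S=2$, choose a resolution of $T$ which maps to $\tilde S$, and let $P$ be the pull-back of $\Delta^\circ$. It has degree zero on the curves contracted in $T$, and lemma \ref{surface} (1) gives $g\in\overline{\fa R'}$. Both cases are contradictory.
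\qed

\section{Affineness and uniform superheight one}

\begin{thm}\label{main}
Let $A$ be an algebra of finite type over a field, $\fa$ an ideal and $U=D(\fa)\subseteq X=\Spec A$. The following are equivalent.

\smallskip\noindent
{\rm (1)} $U$ is affine.

\smallskip\noindent
{\rm (2)} There is an $N$ such that $(\fa^NR)^{**}\subseteq\fa R$ for all homomorphisms from $A$ to noetherian normal domains $R$.

\smallskip\noindent
{\rm (3)} There is an $N$ such that $(\fa^NR)^{**}\subseteq\overline{\fa R}$ for all two-dimensional normal domains $R$ which are finite $A$-algebras.

\smallskip\noindent
{\rm (4)} There is an $\epsilon>0$ such that $\epsilon(S)\geq\epsilon$ for all closed irreducible surfaces $S\subseteq X$ not contained in $V(\fa)$.
\end{thm}

Suppose that (1) holds. Take a solution of (\ref{unit}) and $N$ such that the functions in $\fa^Nq_i$ come from $A$. If $g\in(\fa^NR)^{**}$, then $q_ig\in R$ by normality, so $g=\sum f_i(q_ig)\in\fa R$. This proves (2). Trivially (2) implies (3), and (3) and (4) are equivalent by proposition \ref{uniform}.

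It remains to deduce (1), and this will take us to the end of section 5. {\it We assume that the conditions of proposition \ref{uniform} hold for some $N$ and that $U$ is not affine. Among all such examples, over all fields, we take one with $d=\dim A$ minimal.} Put $B=\Gamma(U,\cO_X)$, so that $\fa B\neq B$.

\begin{lem}\label{reduction}
We may assume that $k$ is algebraically closed, that $A$ is a normal domain of dimension $d\geq2$, and that there are a maximal ideal $\fm$ and an integer $r\geq1$ with
$$\fm^r\subseteq\fa B\cap A\subseteq\fm\,.$$
Moreover, $U\cap V(c)$ is affine for all $0\neq c\in A$.
\end{lem}
\pf
The hypothesis passes to all algebras used below, by proposition \ref{uniform}. Affineness descends along field extensions and, by Chevalley's theorem, along finite surjective morphisms. So we may extend $k$ and pass to the normalization of a component. Open subsets of affine curves are affine, hence $d\geq2$. The last assertion follows from the minimality of $d$.

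Let ${\bf p}$ be a prime which is not maximal. Choose $t\in A$ transcendental over $k$ modulo ${\bf p}$, and let $\Sigma=k[t]-\{0\}$. Then $\Sigma^{-1}A$ is of finite type over $k(t)$ and has dimension $d-1$. By minimality $\fa B$ meets $\Sigma$, so $\fa B\cap A\not\subseteq{\bf p}$. Therefore $V(\fa B\cap A)$ is finite and non-empty. After inverting an element of $A$ it is a single point.
\qed

Let $K$ be the quotient field of $A$ and let $o\in X$ be the point $\fm$. We have $B=\bigcap_jA_{f_j}\subseteq K$, where we take all $f_j\neq0$.

\begin{lem}\label{thick}
For every $0\neq c\in A$ there is an $n$ with $c\notin\overline{\fa^nB}$.
\end{lem}
\pf
Since $U\cap V(c)$ is affine, (\ref{unit}) has a solution in $\Gamma(U,\cO_X/c)$. Lift it on $D(f_j)$ to elements $q_{ij}\in A_{f_j}$. For some $e$ and all indices we have
$$(f_jf_l)^e(q_{ij}-q_{il})\in cA,\qquad f_j^e\Big(\sum_if_iq_{ij}-1\Big)\in cA\,.$$
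Suppose that $c\in\overline{\fa^{2e+1}B}$. The same then holds in a finitely generated $A$-subalgebra $B_0\subseteq B$. Put $X_0=\Spec B_0$, so that $U=D(\fa B_0)$. Let $X_1\to X_0$ be the normalized blow-up of $\fa B_0$ and write $\fa\cO_{X_1}=\cO(-D)$. The divisor $-D$ is ample over $X_0$.

On the chart $V_j$ where $f_j$ generates $\fa$ we have $c\in f_j^{2e+1}\cO$. Hence $q_{ij}-q_{il}$ is regular on $V_j\cap V_l$, and $\sum_if_iq_{ij}\in1+f_j\cO$ on $V_j$. So the fractional ideals $\cO+\sum_iq_{ij}\cO$ glue to a fractional ideal ${\cal I}$ which is trivial on $U$ and satisfies $1\in\fa{\cal I}$. Let $X_2\to X_1$ be its normalized blow-up and write ${\cal I}\cO_{X_2}=\cO(\Theta)$. Then $\Theta$ is ample over $X_1$, its support is $X_2-U$, and $\Theta\geq D$.

For each $i$ the $q_{ij}$ glue to a global section of $\cO(\Theta)/\cO=\cO(\Theta)|_\Theta$, and these sections generate that sheaf. Every curve contracted in $X_0$ lies in $\Theta$. Thus $\Theta$ is nef over $X_0$. For $m\gg0$ the divisor $\Theta-mD$ is ample over $X_0$, and therefore so is $\Theta+m(\Theta-D)$. The latter is effective with support $X_2-U$. So $U$ is affine, a contradiction.
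\qed

Choose a Noether normalization $k[x_1,\ldots,x_d]\subseteq A$ such that $K$ is separable over $k(x_1,\ldots,x_d)$. Let $\bar X\supseteq X$ be the normalization of ${\bf P}^d$ in $K$, and let $H$ be the pull-back of the hyperplane at infinity. It is ample and its support is $\bar X-X$.

\begin{lem}\label{valuation}
There are a real valuation $w$ of $K$, trivial on $k$, and a number $\beta>0$ such that $w\geq0$ on $B$, $w(\fm)>0$, and
$$w(h)\leq\beta m\quad\mbox{for all }m\geq0\mbox{ and all }0\neq h\in H^0(\bar X,mH)\,.$$
\end{lem}
\pf
Let $y$ run through a finite set of generators of $A$. Let $p_y(x,Z)\in k[x][Z]$ be the minimal polynomial of $y$, put $\delta_y=\partial_Zp_y(x,y)\neq0$, and set $c=\prod_y\delta_y^2$. By separability there is a unique homomorphism of $k$-algebras
$$\tau:K\longrightarrow K[[u_1,\ldots,u_d]],\qquad\tau(h)=\sum_\alpha\tau_\alpha(h)u^\alpha,$$
with $\tau_0(h)=h$ and $\tau(x_i)=x_i+cu_i$. The polynomial $\delta_y^{-2}p_y(x+cu,y+\delta_yz)$ lies in $A[u,z]$ and is congruent to $z$ modulo $(u_1,\ldots,u_d,z^2)$. So it has a root $z\in(u)A[[u]]$, and $\tau(y)=y+\delta_yz$. Hence $\tau(A)\subseteq A[[u]]$. It follows that $\tau(A_{f_j})\subseteq A_{f_j}[[u]]$ for all $j$, and therefore $\tau(B)\subseteq B[[u]]$.

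By lemma \ref{thick} there are a valuation ring $V\supseteq B$ of $K$ and an $n$ with $c\notin\fa^nV$. Write $\fa V=fV$, a proper ideal. The formula
$$v(h)=\sup\{a/b:\ h^b\in f^aV\}$$
defines a valuation $v:B\to[0,\infty]$, possibly infinite on a non-zero prime ideal. We have $v(\fa)=1$, $v(c)\leq n$ and $v(\fm)\geq1/r$. Put
$$w(h)=\min_\alpha\,\big(v(\tau_\alpha h)+|\alpha|\big),\qquad h\in B\,.$$
By Gauss's lemma $w$ is again a valuation $B\to[0,\infty]$, and $w(\fm)\geq1/r$.

Let $h\in k[x]$ have degree $e\geq0$. For some $\alpha$ with $|\alpha|=e$ the coefficient $\tau_\alpha h$ is a non-zero constant multiple of $c^e$. So $w(h)\leq(n+1)e$. A non-zero $h\in H^0(\bar X,mH)$ divides its norm in $A$, and the norm is a polynomial of degree at most $m[K:k(x)]$. This gives the bound with $\beta=(n+1)[K:k(x)]$. In particular $w$ is finite on $A-\{0\}$ and extends to $K$.
\qed

\head{Remark.}
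Differentiation is a familiar way of controlling base loci, see \cite{lazarsfeld}, section 5.2. Here it thickens $v$ to a valuation of positive volume. It takes the place of multiplier ideals, and this is why the characteristic plays no role.

\section{Two extremal problems for divisors}

A {\it model} is a normal projective variety with a birational morphism to $\bar X$. In this section and the next, a {\it divisor} on a model means a ${\bf Q}$-Cartier ${\bf Q}$-divisor, identified with its pull-backs to higher models. We write $G\leq G'$ if $G'-G$ is effective, and $G(w)$ for the value of $w$ on a local equation of $G$.

For Cartier divisors we define $\max(G,G')$ on a model where the fractional ideal $\cO(G)+\cO(G')$ becomes invertible, and we extend this by homogeneity. The maximum commutes with evaluation at $w$. It also commutes with pull-back to a resolution of a surface not contained in the supports, where it is taken coefficientwise.

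For a non-zero finite-dimensional $k$-subspace $W\subseteq K$ let $[W]$ be the maximum of the divisors $-\dv(h)$, where $h$ runs through a basis. The sheaf $\cO([W])$ is generated by $W$. We call the divisors $[W]/m$, $m\geq1$, {\it free}. Free divisors are nef, and sums and maxima of free divisors are free.

We use the following facts on intersection numbers and on the volume $\vol(G)=\limsup d!\,h^0(mG)/m^d$. They hold in every characteristic.

\smallskip\noindent
(a) A product of nef divisors does not decrease when a factor is replaced by a larger nef divisor. If $M$ is nef, then $\vol(M)=M^d$.

\smallskip\noindent
(b) Siu's inequality: if $M,M'$ are nef, then $\vol(M-M')\geq M^d-d\,M^{d-1}\cdot M'$ (\cite{lazarsfeld}, 2.2.15).

\smallskip\noindent
(c) Fujita's approximation theorem: if $G$ is big, then $\vol(G)$ is the supremum of $M^d$ over the free divisors $M\leq G$ (\cite{lazarsfeld}, 11.4, and \cite{takagi} in positive characteristic).

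\smallskip
The next estimate is standard, see \cite{bdpp}, \cite{bfj}.

\begin{lem}\label{siu}
For any divisors $L$ and $G$ there is a constant $C$ such that
$$\vol(M+tG)\geq M^d+d\,t\,G\cdot M^{d-1}-Ct^2$$
for all free $M\leq L$ and all rational $0<t\leq1$.
\end{lem}
\pf
Write $G=G_1-G_2$ with $G_1,G_2$ nef, and choose a nef $L_1\geq L$. By (a),
$$(M+tG_1)^d\geq M^d+d\,t\,G_1\cdot M^{d-1},$$
$$(M+tG_1)^{d-1}\cdot G_2\leq M^{d-1}\cdot G_2+t(L_1+G_1)^{d-1}\cdot G_2\,.$$
Now apply (b) to $M+tG_1$ and $tG_2$.
\qed

Let $\Delta$ and $F$ be the effective divisors defined by the closure of $Y$ in $\bar X$ and by the point $o$. Thus, over $X$,
$$\fa\cO=\cO(-\Delta),\qquad\fm\cO=\cO(-F),\qquad F\leq\Delta\,.$$
We have $F(w)=w(\fm)>0$ and $H(w)=0$. Put $L=H+\Delta$. This is a big effective divisor whose support is the preimage of $\bar X-U$. In particular $H^0(mL)\subseteq B$ for all $m$.

Since $\fm^r\subseteq\fa B$, there is a finite-dimensional subspace $W_0\subseteq B$ with $1\in W_0$ and $\fm^r\subseteq\fa W_0$. The divisor $[W_0]$ is effective and trivial over $U$, so $[W_0]\leq m_0L$ for some integer $m_0\geq1$. The free divisor $Q_0=[W_0]/m_0$ satisfies
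\begin{equation}\label{qzero}
0\leq Q_0\leq L,\qquad\mbox{and}\qquad\Delta\leq rF+m_0Q_0\quad\mbox{over }X\,.
\end{equation}

\begin{lem}\label{first}
There are free divisors $Q$ with $Q_0\leq Q\leq L$ for which $F\cdot Q^{d-1}$ is arbitrarily small. Each of them has $Q(w)=0$.
\end{lem}
\pf
Let $t>0$ be rational, and let $h\in H^0(m(L+tF))$ with $m$ sufficiently divisible. The product of $h$ with a local section of the $m$-th power of the ideal of $\bar Y$ is a section of $\cO_{\bar X}(mH)$ away from $o$. It extends over $o$, because $\bar X$ is normal and $d\geq2$. So $h\in H^0(mL)$, and $\vol(L+tF)=\vol(L)$.

By (c) choose a free $Q\leq L$ with $Q^d\geq\vol(L)-t^2$. Replacing $Q$ by $\max(Q,Q_0)$, we may assume $Q\geq Q_0$. For $t\leq1$ lemma \ref{siu} gives
$$Q^d+t^2\geq\vol(L+tF)\geq\vol(Q+tF)\geq Q^d+d\,t\,F\cdot Q^{d-1}-Ct^2,$$
with $C$ independent of $t$ and $Q$. Hence $d\,F\cdot Q^{d-1}\leq(C+1)t$.

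Finally $Q=[W]/m$ with $W\subseteq H^0(mL)\subseteq B$, so $Q(w)\leq0$. Also $Q(w)\geq0$, since $Q$ is effective.
\qed

For large $n$ the sheaf $\fm\cO_{\bar X}(nH)$ is globally generated, so $nH-F$ is free. We can therefore fix a rational number $0<\gamma\leq1/2$ such that $H-\gamma F$ is free and big.

\begin{lem}\label{second}
There is a constant $\lambda>0$ with the following property. For every effective divisor $G$ with $G(w)>0$ there is a free divisor $J$ with
$$H-\gamma F\leq J\leq H\qquad\mbox{and}\qquad G\cdot J^{d-1}\geq\frac{\lambda}{2d}\,G(w)\,.$$
\end{lem}
\pf
Let $M\leq H$ be free and put $\sigma=-M(w)$. By lemma \ref{valuation} we have $0\leq\sigma\leq\beta$. The elements of $H^0(mM)\subseteq H^0(mH)$ have value at least $m\sigma$. So $H^0(mM)\cap H^0(m'H)=0$ whenever $0\leq m'<m\sigma/\beta$. Counting dimensions, we get
$$M^d\leq H^d-\mu\sigma^d,\qquad\mbox{where }\mu=H^d/\beta^d\,.$$
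Put $\sigma_0=\gamma F(w)$ and $\lambda=\mu\sigma_0^{d-1}/2$. On the free divisors $M\leq H$ consider the bounded function
$$\Phi(M)=M^d-\lambda M(w)\,.$$
If $\sigma\geq\sigma_0$, then $\Phi(M)\leq\Phi(H)-\mu\sigma_0^d/2$.

Now let $t>0$ be small and rational, and choose $M$ with $\Phi(M)\geq\sup\Phi-t^2$. By the last inequality $M(w)>-\gamma F(w)$. Hence $J=\max(M,H-\gamma F)$ has the same value at $w$ as $M$, and $\Phi(J)\geq\Phi(M)$.

The divisor $J-tG\geq H-\gamma F-tG$ is big for small $t$. By (c) there is a free $M'\leq J-tG$ with $M'^d\geq\vol(J-tG)-t^2$. We have $M'\leq H$ and $M'(w)\leq J(w)-tG(w)$. So lemma \ref{siu} gives
$$\Phi(J)+t^2\geq\Phi(M')\geq\Phi(J)-d\,t\,G\cdot J^{d-1}+\lambda tG(w)-(C+1)t^2,$$
where $C$ depends only on $H$ and $G$. Thus $d\,G\cdot J^{d-1}\geq\lambda G(w)-(C+2)t$, and it suffices to take $t$ small.
\qed

\section{Comparison on complete intersection surfaces}

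We now apply the hypothesis $\epsilon(S)\geq1/N$ to surfaces in $X$. It allows us to exchange a factor $Q$ for a factor $J$ in an intersection product, with a loss which does not depend on $Q$ or $J$. The argument is a numerical form of the comparison principle of potential theory. Put $\theta=1/(4rm_0N)$.

\begin{lem}\label{exchange}
Let $Q$ and $J$ be free divisors with $Q_0\leq Q\leq L$ and $H-\gamma F\leq J\leq H$. For rational $0<\delta\leq1$ put $G_\delta=\max(\delta F-Q,0)$. Then for $0\leq j\leq d-2$
$$G_\delta\cdot Q^{j+1}\cdot J^{d-2-j}\ \geq\ \delta\,G_{\theta\delta}\cdot Q^j\cdot J^{d-1-j}\,.$$
\end{lem}
\pf
We have $0\leq G_\delta\leq\delta F$, so this divisor lies over $o$. All divisors in question are defined on one model $X'$ and are trivial over $U$.

Intersecting general members of base point free multiples of $Q$ and $J$, we represent $Q^j\cdot J^{d-2-j}$ by an effective rational $2$-cycle. We can arrange that each component meets the part of $X'$ which maps isomorphically into $U$. Let $\tilde T$ be a resolution of one component. It suffices to prove
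\begin{equation}\label{onT}
G_\delta\cdot Q\geq\delta\,G_{\theta\delta}\cdot J\qquad\mbox{on }\tilde T\,.
\end{equation}
The part $\tilde S$ of $\tilde T$ over $X$ is a resolution of a closed surface $S\subseteq X$ not contained in $Y$. By hypothesis we have $\Delta/N\leq\Delta^\circ\leq\Delta$ on $\tilde S$. Put $\eta=\delta/(4rm_0)$ and define, coefficientwise on $\tilde S$,
$$\Gamma=\max(\eta\Delta^\circ-Q,0)\,.$$
Since $\eta\Delta^\circ\geq\eta F/N=\theta\delta F$, we have
\begin{equation}\label{lower}
\Gamma\geq G_{\theta\delta}\,.
\end{equation}

Let $Z$ be a component of $\Gamma$. By (\ref{qzero}),
$$Q(Z)<\eta\Delta(Z)\leq\eta rF(Z)+\eta m_0Q(Z)\leq\frac\delta4F(Z)+\frac12Q(Z)\,.$$
So $0\leq Q(Z)<\delta F(Z)/2$. Hence $Z$ is a complete curve over $o$, and
\begin{equation}\label{upper}
G_\delta(Z)\geq\frac\delta2F(Z)\,.
\end{equation}
The divisor $Q+\Gamma-\eta\Delta^\circ$ is effective on $\tilde S$ and does not contain $Z$. As $\Delta^\circ\cdot Z=0$, it follows that
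\begin{equation}\label{compare}
-\Gamma\cdot Z\leq Q\cdot Z\,.
\end{equation}

Write $H-J=E'+E''$, where $E'$ is the part supported on the components of $\Gamma$. Both $E'$ and $E''$ are effective, and $\Gamma\cdot E''\geq0$ because there is no common component. Also $\Gamma\cdot H=0$. Since $H-J\leq\gamma F$ and $\gamma\leq1/2$, (\ref{upper}) gives $\delta E'\leq G_\delta$. Using (\ref{lower}), (\ref{compare}) and the nefness of $J$ and $Q$, we obtain
$$G_{\theta\delta}\cdot J\leq\Gamma\cdot J=-\Gamma\cdot(E'+E'')\leq-\Gamma\cdot E'\leq Q\cdot E'\leq\delta^{-1}\,Q\cdot G_\delta\,.$$
This is (\ref{onT}).
\qed

\noindent{\it End of the proof of theorem \ref{main}}.
Let $Q$ be any divisor as in lemma \ref{first}, and put $G=G_{\theta^{d-1}}$. Since $Q(w)=0$, we have $G(w)=\theta^{d-1}F(w)>0$. Choose $J$ for this $G$ by lemma \ref{second}. Apply lemma \ref{exchange} successively with $(\delta,j)=(1,d-2),(\theta,d-3),\ldots,(\theta^{d-2},0)$. This gives
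$$F\cdot Q^{d-1}\geq G_1\cdot Q^{d-1}\geq\theta^{(d-1)(d-2)/2}\,G\cdot J^{d-1}\geq\frac{\lambda}{2d}\,\theta^{d(d-1)/2}F(w)\,.$$
The right side is positive and does not depend on $Q$. This contradicts lemma \ref{first}, so $U$ is affine.
\qed

\begin{cor}\label{poles}
The set $U$ is affine if and only if there is an $N$ with the following property. For every closed irreducible surface $S\subseteq X$ not contained in $Y$, with normalization $\Spec R$, the equation {\rm (\ref{unit})} has a solution in the quotient field of $R$ with $\fa^Nq_i\subseteq R$.
\end{cor}
\pf
Necessity follows by restriction. Conversely, let $R'$ be a test ring as in theorem \ref{main} (3), with $\fa R'\neq0$. It contains one of the rings $R$. The computation following theorem \ref{main} gives $(\fa^NR')^{**}\subseteq\fa R'$.
\qed

\head{Remark.}
The proof uses that $A$ is of finite type over a field, and we leave the case of general excellent rings open. It also gives no bound for the exponent in theorem \ref{main} (2) in terms of $\epsilon$.

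\section{Plurisubharmonic functions, ample divisors and examples}

Let $k={\bf C}$. A Stein open set $U$ need not be affine (\cite{neeman}). If all closed surfaces in $U$ are Stein, $U$ need not even be Stein (\cite{cd}, \cite{brenner}, section 6). Both difficulties disappear under a uniform growth condition. Put $\|f\|=\sum|f_i|$.

\begin{cor}\label{psh}
The set $U$ is affine if and only if there is an $\epsilon>0$ with the following property. For every closed irreducible algebraic surface $S\subseteq X$ not contained in $Y$, with normalization $S'$, there is a plurisubharmonic function $\varphi$ on the preimage of $U$ in $S'$ such that, locally on $S'$,
$$-\epsilon\log\|f\|-O(1)\leq\varphi\leq-\log\|f\|+O(1)\,.$$
\end{cor}
\pf
If $U$ is affine, take a solution of (\ref{unit}) with $\fa^Nq_i$ coming from $A$. Then $\varphi=N^{-1}\log\sum|q_i|$ works with $\epsilon=1/N$.

Conversely let $N\geq1/\epsilon$, let $R$ be as in theorem \ref{main} (3), and let $0\neq g\in(\fa^NR)^{**}$. Pull $\varphi$ back to $T=(\Spec R)^{\rm an}$. Outside a finite subset of $T$ we have $g\in\fa^N$ locally, so there $\log|g|+N\varphi$ is locally bounded above. On a normal complex space, plurisubharmonic functions extend across nowhere dense analytic sets near which they are bounded above, and across all analytic sets of codimension at least two (\cite{gr}). So $\log|g|+N\varphi$ is locally bounded above on all of $T$. Hence $|g|\leq C\|f\|$ locally, which means $g\in\overline{\fa R}$.
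\qed

Goodman characterized the affine open subsets of a complete variety by the existence of an effective ample divisor, on some blow-up, whose support is the boundary (\cite{goodman}, \cite{hartshorne}, II.6.1). It is enough to find such divisors in dimension at most two. They need not be compatible with one another.

\begin{cor}\label{projective}
Let $V$ be an integral projective variety over an algebraically closed field, with hyperplane class $H$, and let $D\subset V$ be a closed subscheme. Then $V-D$ is affine if and only if there is a rational $\epsilon>0$ with the following property. Every integral closed $S\subseteq V$ of dimension one or two, not contained in $D$, has a resolution on which $D$ becomes a divisor $\Delta$ and which carries a ${\bf Q}$-divisor $P$ with
$$\epsilon\Delta\leq P\leq\Delta\qquad\mbox{and}\qquad P-\epsilon H\ \mbox{ nef}\,.$$
\end{cor}
\pf
If $V-D$ is affine, Goodman's theorem gives an ample divisor supported on the whole boundary of a blow-up. After blowing up $D$ and subtracting a small multiple of its preimage, we may assume that $D$ is a divisor there. A small multiple $P$ of the ample divisor satisfies the conditions for small $\epsilon$, and they are preserved by restriction.

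Conversely, we may assume $\epsilon\leq1$. Let $A$ be the homogeneous coordinate ring, and let $\fa$ be generated by forms of one degree $e\geq1$ defining $D$. It suffices to show that $D(\fa)$ is affine. Let $R$ be as in theorem \ref{main} (3), with $\fa R\neq0$. On a suitable resolution $\tilde T$ of $\Spec R$ we have $A_+\cO=\cO(-E)$, and there is a morphism $\tilde T\to V$ along which $H$ pulls back to $-E$. Let $S$ be the closure of its image. We may assume that the morphism factors through the given resolution of $S$; if $S$ is a point, put $P=\Delta=0$. Then $\fa$ defines the divisor $\Delta+eE$ on $\tilde T$. The divisor $P+\epsilon E\sim P-\epsilon H$ is non-negative on all complete curves, and
$$\frac\epsilon e(\Delta+eE)\leq P+\epsilon E\leq\Delta+eE\,.$$
By lemma \ref{surface} (1), condition (3) of the theorem holds with any $N\geq e/\epsilon$.
\qed

\noindent{\bf Example 6.1.}
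Let $V$ be a smooth projective surface and $D$ an irreducible curve with $D^2=0$ which meets all other curves. Let $\fa$ be as in the last proof. By \cite{brenner}, 6.2, the set $D(\fa)$ has superheight one and is not affine. Here the surfaces predicted by theorem \ref{main} can be seen directly.

The cone $S_C$ over an irreducible curve $C\neq D$ is resolved by the line bundle $\cO(-1)$ over the normalization of $C$. The zero section $Z$ has $Z^2=-H\cdot C$. The divisor $\Delta$ consists of $eZ$ and of fibers of total multiplicity $D\cdot C$. Therefore
$$\epsilon(S_C)=\frac{D\cdot C}{e\,H\cdot C}>0\,.$$
If $C$ is a general member of a large multiple of the ample class $nD+H$, this equals $D\cdot H/e(nD\cdot H+H^2)$, which tends to zero as $n\to\infty$.

\head{Example 6.2.}
In corollary \ref{projective} curves do not suffice, even with a uniform bound. As in \cite{brenner}, example 5.1, let $V$ be the blow-up of the plane at a point, $E$ the exceptional curve, $\ell$ a line avoiding the point, and $D=E+\ell$. Take $H=2\ell-E$. Every irreducible curve $C\not\subseteq D$ satisfies
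$$D\cdot C\geq\ell\cdot C\geq\frac12H\cdot C\,.$$
So the superheight constants of the homogeneous surfaces in the cone are bounded away from zero. But $V-D$ is a punctured affine plane. The condition of the corollary fails for $S=V$, since a nef divisor supported on $D$ cannot contain $E$.

\begin{thebibliography}{99}

\bibitem{bdpp} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, J. Algebraic Geom. 22 (2013), 201--248.

\bibitem{bfj} S. Boucksom, C. Favre, M. Jonsson, Differentiability of volumes of divisors and a problem of Teissier, J. Algebraic Geom. 18 (2009), 279--308.

\bibitem{bfj2} S. Boucksom, C. Favre, M. Jonsson, Solution to a non-Archimedean Monge--Amp\`ere equation, J. Amer. Math. Soc. 28 (2015), 617--667.

\bibitem{brenner} H. Brenner, On superheight conditions for the affineness of open subsets, J. Algebra 247 (2002), 37--56; arXiv:math/0209371.

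\bibitem{bs} H. Brenner, A. St\"abler, Dagger closure and solid closure in graded dimension two, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{cd} M. Col\c toiu, K. Diederich, Open sets with Stein hypersurface sections in Stein spaces, Ann. of Math. 145 (1997), 175--182.

\bibitem{goodman} J. E. Goodman, Affine open subsets of algebraic varieties and ample divisors, Ann. of Math. 89 (1969), 160--183.

\bibitem{gr} H. Grauert, R. Remmert, Plurisubharmonische Funktionen in komplexen R\"aumen, Math. Z. 65 (1956), 175--194.

\bibitem{hartshorne} R. Hartshorne, Ample Subvarieties of Algebraic Varieties, Lecture Notes in Math. 156, Springer, 1970.

\bibitem{hochster} M. Hochster, Topics in the Homological Theory of Modules over Commutative Rings, CBMS Regional Conference Series 24, 1975.

\bibitem{solid} M. Hochster, Solid closure, Contemp. Math. 159 (1994), 103--172.

\bibitem{lazarsfeld} R. Lazarsfeld, Positivity in Algebraic Geometry I, II, Springer, 2004.

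\bibitem{lipman} J. Lipman, Rational singularities, with applications to algebraic surfaces and unique factorization, Publ. Math. IH\'ES 36 (1969), 195--279.

\bibitem{lipman2} J. Lipman, Desingularization of two-dimensional schemes, Ann. of Math. 107 (1978), 151--207.

\bibitem{mumford} D. Mumford, The topology of normal singularities of an algebraic surface and a criterion for simplicity, Publ. Math. IH\'ES 9 (1961), 5--22.

\bibitem{neeman} A. Neeman, Steins, affines and Hilbert's fourteenth problem, Ann. of Math. 127 (1988), 229--244.

\bibitem{poletsky} E. A. Poletsky, Holomorphic currents, Indiana Univ. Math. J. 42 (1993), 85--144.

\bibitem{takagi} S. Takagi, Fujita's approximation theorem in positive characteristics, J. Math. Kyoto Univ. 47 (2007), 179--202.

\end{thebibliography}

\end{document}
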